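\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{Hurewicz tests by couplings, and the distance to a potential Wadge class.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ana}{{\it\Sigma}^{1}_{1}}
\newcommand{\Ca}{{\it\Pi}^{1}_{1}}
\newcommand{\Bor}{{\it\Delta}^{1}_{1}}
\newcommand{\bS}[1]{{\bf\Sigma}^{0}_{#1}}
\newcommand{\bP}[1]{{\bf\Pi}^{0}_{#1}}
\newcommand{\pot}{\mathrm{pot}}
\newcommand{\thk}{\mathrm{th}}
\newcommand{\Pl}{{\cal P}}
\newcommand{\pt}{\medskip\noindent$\bullet$ }

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{stmt}[1]{\bigskip\noindent{\bf #1.}\it}{\par\bigskip}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\square$\par\bigskip}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} For each non self-dual Wadge class $\Gamma$ of Borel sets, we compute how much measure must be deleted from the two factors of a product to make a given Borel set potentially $\Gamma$. It is the supremum of the masses of the Hurewicz tests made of partial couplings. This extends Kellerer's duality theorem to the whole Wadge hierarchy. It also shows that the Baire class of the functional $\pi\mapsto\int f\,d\pi$ on couplings is that of $f$, up to null sets and changes of the two topologies.}

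\section{Introduction.}

This paper is about the complexity of Borel subsets of a product, when the topologies of the factors may be changed. We use [Ke2] for classical descriptive set theory and [Mo] for the effective theory. A \emph{Wadge class of Borel sets} consists of the continuous preimages, in zero-dimensional Polish spaces, of one Borel subset of $\omega^\omega$. Throughout, $\Gamma$ is such a class, different from the class $\check\Gamma$ of the complements of its members, and $C\subseteq 2^\omega$ is a fixed set in $\check\Gamma\setminus\Gamma$. The main examples are $\bS\xi$ and $\bP\xi$. In one dimension we have the following test, due to Hurewicz for $\bP2$ and to Wadge in general (see [Lo-SR1], [Lo-SR2]).

\begin{stmt}{Theorem} A Borel subset $A$ of a zero-dimensional Polish space $X$ is outside $\Gamma$ if and only if $C=f^{-1}(A)$ for some continuous $f:2^\omega\to X$.
\end{stmt}

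For relations, Louveau introduced a notion of complexity which is invariant under Borel reducibility.

\begin{stmt}{Definition} Let $X,Y$ be Polish spaces. A subset of $X\times Y$ is $\pot(\Gamma)$ if it is in $\Gamma$ for the product of two finer zero-dimensional Polish topologies.
\end{stmt}

In [Le1], Lecomte gave a test for $\pot(\bP2)$ among the Borel sets with countable sections, and asked whether such tests exist without any hypothesis on the sections. He proved that they do in [Le2] for the Baire classes, and in [Le3] for all $\Gamma$. These tests rest on Baire category.

The model for these results, the Glimm-Effros dichotomy [HKL], has a second half: if a Borel equivalence relation is not $\pot(\bP2)$, then a probability measure witnesses this. The tests of [Le2] have no such counterpart. We shall see in Section 4 that, whatever the measures, they become $\pot(\bS2)$ once null sets are deleted. Our aim is to find the measure-theoretic obstruction, at every level. We fix Polish spaces $X,Y$, Borel probability measures $\mu,\nu$ on them, and disjoint Borel sets $A,B\subseteq X\times Y$. The main case is that of complementary sets. A set $D$ \emph{separates $A$ from $B$ on $W$} if $A\cap W\subseteq D$ and $B\cap W\cap D=\emptyset$.

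\begin{stmt}{Definition} The \emph{distance} $\delta_\Gamma(A,B)$ is the infimum of $\mu(U)+\nu(V)$ over the Borel sets $U,V$ such that a $\pot(\Gamma)$ set separates $A$ from $B$ on $(X\setminus U)\times(Y\setminus V)$.
\end{stmt}

The obstruction is the one-dimensional test, with points replaced by measures.

\begin{stmt}{Definition} A \emph{plan} is a positive Borel measure $\pi$ on $X\times Y$ whose marginals are at most $\mu$ and $\nu$. Its \emph{mass} is $|\pi|:=\pi(X\times Y)$. The set $\Pl$ of plans has the coarsest topology making $\pi\mapsto\pi(U\times V)$ continuous for all Borel $U,V$.

A \emph{test of mass} $c>0$ is a continuous map $d\mapsto\pi_d$ from $2^\omega$ to the plans of mass $c$, such that $\pi_d$ is carried by $A$ if $d\in C$, and by $B$ if $d\notin C$. It is \emph{compact} if each $\pi_d$ is carried by a compact subset of $A$ or of $B$.
\end{stmt}

The space $\Pl$ is compact metrizable, and does not change when the topologies of $X$ and $Y$ are refined. Our main result is an exact duality.

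\begin{stmt}{Theorem \ref{main}} The following numbers are equal (with $\sup\emptyset=0$):

\smallskip\noindent(a) the distance $\delta_\Gamma(A,B)$;

\smallskip\noindent(b) the supremum of the masses of the tests;

\smallskip\noindent(c) the supremum of the masses of the compact tests.
\end{stmt}

In particular, either a $\pot(\Gamma)$ set separates $A$ from $B$ on a product of conull sets, or there is a test (Corollary \ref{dich}). For example, let $A:=\{(x,y)\mid x+y\in C\}$ in the group $2^\omega$ with its Haar measure, and let $B$ be its complement. The laws of $(x,x+d)$ form a test of mass $1$. So no class collapses modulo null sets.

A \emph{coupling} is a plan of mass $1$. On the space of couplings, potential complexity modulo null sets turns into ordinary complexity:

\begin{stmt}{Corollary \ref{func}} Let $f:X\times Y\to\mathbb R$ be bounded and Borel, and $1\le\xi<\omega_1$. The following are equivalent:

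\smallskip\noindent(a) For each real $r$, the set $\{\pi\mid\int f\,d\pi>r\}$ is $\bS\xi$ in the space of couplings.

\smallskip\noindent(b) There are conull Borel sets $X',Y'$ and finer zero-dimensional Polish topologies on $X,Y$ such that, for each real $r$, the set $\{f>r\}\cap(X'\times Y')$ is $\bS\xi$ in $X'\times Y'$.
\end{stmt}

Applying this to $f$ and $-f$ gives the same equivalence for each Baire class of functions.

The bottom of the hierarchy was known. For $\Gamma=\{\emptyset\}$, Theorem \ref{main} is Kellerer's measurable form of K\H onig's theorem [Kel] (see also [A], [H-S]). The open sets modulo null sets form the pseudo-topology of [E-K-S]. The first Baire level is essentially covered by the rectification of Beiglb\"ock and Pratelli [B-P], and by the virtual continuity of Vershik, Zatitskiy and Petrov [V-Z-P]. We know of no earlier result from the second level on.

The proof uses the effective hulls of Louveau [Lo1], [Lo2], which are also the starting point of [Le2] and [Le3]. The difficulty is that a test has to move infinitely often between sets and their hulls, so that it cannot afford to lose a fixed proportion of its mass at each move. An effective version of Kellerer's theorem shows that the loss can be made arbitrarily small (Lemma \ref{approx}). We carry this through the hierarchy by a category argument in $\Pl$, in the manner of Steel's retagging [St] and of M\'atrai's test pairs [M\'a].

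Theorem \ref{main} does not imply the theorem of [Le3], since measures do not always detect potential complexity. In Section 4 we show that this happens even for equivalence relations: the second half of the Glimm-Effros dichotomy fails for every $\Gamma\supseteq\bS2$.

\bigskip\noindent{\bf Question.} For which Polish groups is the potential class of each Borel orbit equivalence relation witnessed by a probability measure?

\section{Analysis of the pairs that are not separable by a $\pot(\Gamma)$ set.}

Put $Z:=X\times Y$. Countably many finer Polish topologies on a Polish space have a common zero-dimensional Polish refinement; we use this without mention. For a plan $\pi$ we have
$$|\pi(U\times V)-\pi(U'\times V')|\le\mu(U\Delta U')+\nu(V\Delta V').$$
So, if we refine the topologies and view $X,Y$ as $G_\delta$ subsets of $2^\omega$, then clopen rectangles suffice to define the topology of $\Pl$. Thus $\Pl$ is a weakly compact convex set of measures on $2^\omega\times2^\omega$. The restriction of a plan to a measurable set is a plan.

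\begin{stmt}{Definition} We define inductively the \emph{descriptions} $v$, their \emph{levels}, and classes $\Gamma_v$.

\smallskip\noindent(a) $0$ and $1$ are descriptions of level $\omega_1$. The only member of $\Gamma_0$ is the empty set, and the only member of $\Gamma_1$ is the whole space.

\smallskip\noindent(b) If $1\le\xi<\omega_1$ and $v_0,v_1,\dots$ are descriptions of level at least $\xi$, then $v=(\xi;v_0,v_1,\dots)$ is a description of level $\xi$. The members of $\Gamma_v$ are the sets
\begin{equation}\label{form}
D=\Big(D_0\setminus\bigcup_{i\ge1}G_i\Big)\cup\bigcup_{i\ge1}(D_i\cap G_i),
\end{equation}
where $D_i\in\Gamma_{v_i}$ for $i\ge0$, and the $G_i$ are pairwise disjoint $\bS\xi$ sets.
\end{stmt}

By a theorem of Louveau and Saint Raymond [Lo-SR2], also recalled in [Le3], every non self-dual Wadge class of Borel sets is of the form $\Gamma_v$. (These are their descriptions of the second type, with complementation pushed to the leaves and each $v_i$, $i\geq 1$, repeated infinitely often.) We fix $u$ with $\Gamma=\Gamma_u$.

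We first check that tests are obstructions.

\begin{lem}\label{easy}
(a) Give $X,Y$ finer zero-dimensional Polish topologies. If $S\in\bS\xi(Z)$ and $r$ is real, then $\{\pi\mid\pi(S)>r\}\in\bS\xi(\Pl)$.

\smallskip\noindent(b) The mass of a test is at most $\delta_\Gamma(A,B)$.
\end{lem}

\begin{pf} (a) An open set is a countable disjoint union of clopen rectangles, which gives the case $\xi=1$. If $\xi>1$, write $S$ as an increasing union of sets $P_n\in\bP{\zeta_n}$, with $\zeta_n<\xi$. By induction,
$$\{\pi\mid\pi(P_n)<q\}=\bigcup_{q'\in\mathbb Q}\{\pi\mid\pi(Z\setminus P_n)>q'\mbox{ and }|\pi|<q+q'\}$$
is $\bS{\zeta_n}$. And $\pi(S)>r$ if and only if $\pi(P_n)\ge q$ for some $n$ and some rational $q>r$.

\medskip\noindent(b) Suppose that a test $(\pi_d)$ has mass greater than $\mu(U)+\nu(V)$, and that a $\pot(\Gamma)$ set separates $A$ from $B$ on $W_0:=(X\setminus U)\times(Y\setminus V)$. Refine the topologies so that this set is in $\Gamma$ and $W_0$ is clopen.

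\pt We prove the following by induction on $v$. Let $D\in\Gamma_v(Z)$, and $W\in\bS\eta(Z)$ with $\eta$ countable and at most the level of $v$. Then there is $D^*\in\Gamma_v(2^\omega)$ such that, whenever $\pi_d(W)>0$,
$$d\in D^*\Rightarrow\pi_d(W\cap D)>0,\qquad d\notin D^*\Rightarrow\pi_d(W\setminus D)>0.$$
This is clear if $v\in\{0,1\}$. Let $D$ be as in (\ref{form}). By (a), the sets $\{d\mid\pi_d(W\cap G_i)>0\}$ are $\bS\xi$. Reduce them to disjoint $\bS\xi$ sets $G_i^*$ with the same union. The induction hypothesis gives $D_0^*$ for $(D_0,W)$, and $D_i^*$ for $(D_i,W\cap G_i)$. Define $D^*$ from the $D_i^*$ and $G_i^*$ by (\ref{form}). If $d\in G_i^*$, the implications hold because $D$ and $D_i$ agree on $G_i$. If $d$ is in no $G_i^*$, they hold because $D$ and $D_0$ agree $\pi_d$-almost everywhere on $W$.

\pt Apply this to the separating set and to $W_0$. Since $\pi_d(W_0)>0$ for all $d$, we get $C=D^*\in\Gamma$, a contradiction.
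\end{pf}

For the converse we need Mazur's lemma, in the following form.

\begin{lem}\label{mazur}
Let $(f_n)$ be a bounded sequence in a real Hilbert space. There are finite rational convex combinations $g_k$ of $\{f_n\mid n\ge k\}$ with $\|g_{k+1}-g_k\|<2^{-k}$. The array of coefficients can be chosen arithmetical in $(\langle f_m,f_n\rangle)_{m,n}$.
\end{lem}

\begin{pf} Let $m_k$ be the infimum of $\|g\|^2$ over the convex combinations $g$ of $\{f_n\mid n\ge k\}$. The sequence $(m_k)$ is nondecreasing and bounded. Let $h_k$ be the first such rational combination with $\|h_k\|^2<m_k+2^{-k}$. For $l\ge k$, the parallelogram law gives $\|h_k-h_l\|^2\le2(m_l-m_k)+2^{2-k}$. So $(h_k)$ is Cauchy, and a fast enough subsequence can be selected arithmetically.
\end{pf}

\noindent{\bf Conventions.} Until the end of the proof of Theorem \ref{main}, we assume that $X=Y=2^\omega$. This is harmless: when $X,Y$ are viewed as $G_\delta$ subsets of $2^\omega$, the plans are the same, compact subsets of $A$ or $B$ are compact in the original space, and $\pot(\Gamma)$ sets have $\pot(\Gamma)$ traces on $X\times Y$.

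Fix a countable ordinal $\theta\ge1$ bounding the countable levels occurring in $u$. From now on $1\le\zeta,\xi\le\theta$, and $v$ ranges over the descriptions occurring in $u$. The effective notions are relative to a parameter for which $A,B$ are $\Bor$, and $\mu$, $\nu$, $u$ and a well-ordering of type $\theta+1$ are recursive. We use the usual $\Ca$ coding of $\Bor$ sets by integers, and three standard facts.

\smallskip\noindent(E1) If $S$ is $\Ana$, $P$ is $\Ca$ and $\forall z\in S~\exists n\in\omega~P(z,n)$, then $n$ can be chosen as a $\Bor$ function of $z$ ([Mo], Chapter 4).

\smallskip\noindent(E2) The integral of a bounded $\Bor$ function is $\Bor$, uniformly in a code for the function [Ke1]. A function $a:2^\omega\to[0,M]$ is coded by any $\Bor$ set $G\subseteq2^\omega\times(\mathbb Q\cap[0,M])$ with $a(x)=\sup G_x$.

\smallskip\noindent(E3) The set of codes of the $\Bor$ subsets of $Z$ which are $\pot(\bP\xi)$ is $\Ca$ (Louveau [Lo1]; see also [Le3]). This holds relative to every parameter coding $\xi$, uniformly in it. As there are only countably many $\xi$, we may assume, enlarging our parameter, that it is also uniform in $\xi$.

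\bigskip\noindent{\bf Notation.} For each $\Ana$ set $S\subseteq Z$, fix a ${\it\Pi}^0_1$ set $F\subseteq Z\times\omega^\omega$ with projection $S$. For $t\in\omega^{<\omega}$, put
$$S[t]:=\{z\mid\exists w~~(z,w)\in F\mbox{ and }\forall i<|t|~~w(i)\le t(i)\}.$$
Then $S[\emptyset]=S$, and $S[t]$ is the increasing union of the $S[t^\frown j]$. Let $K[t]$ be the clopen set of the pairs which agree with some member of $S[t]$ on the first $|t|$ digits of both coordinates. For $\beta\in\omega^\omega$, the sets $K[\beta|k]$ decrease, and
\begin{equation}\label{cpt}
\bigcap_kK[\beta|k]\mbox{ is a compact subset of }S.
\end{equation}
Indeed, a point of this set is a limit of points $z_k\in S[\beta|k]$, and the witnesses $w_k$ of these points have a convergent subsequence.

\bigskip

We now prove Kellerer's duality with $\Bor$ potentials. Like [Kel], we follow Choquet's capacitability argument. Let $\varphi:Z\to\mathbb Q$ be nonnegative and locally constant, with maximum $M$. A \emph{cover} of $S$ is a pair of $\Bor$ functions $a,b:2^\omega\to[0,M]$ such that $a(x)+b(y)\ge\varphi(x,y)$ on $S$. Its \emph{cost} is $\int a\,d\mu+\int b\,d\nu$. Let $\kappa_\varphi(S)$ be the infimum of these costs.

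\begin{thm}\label{kel}
If $S\subseteq Z$ is $\Ana$ and $r<\kappa_\varphi(S)$, then there is a plan $\pi$ carried by $S$ with $\int\varphi\,d\pi\ge r$.
\end{thm}

\begin{pf} Let $(S_n)$ be an increasing, uniformly $\Ana$ sequence. We first show that
\begin{equation}\label{up}
\kappa_\varphi\Big(\bigcup_nS_n\Big)=\sup_n\kappa_\varphi(S_n).
\end{equation}
Let $q$ be a rational greater than the supremum. By (E2), the relation ``$e$ codes a cover of $S_n$ of cost less than $q$'' is $\Ca$. By (E1), there is a $\Bor$ sequence $(a_n,b_n)$ of such covers. Apply Lemma \ref{mazur} in $L^2(\mu)\oplus L^2(\nu)$. By (E2) again, we get a $\Bor$ sequence $(a'_k,b'_k)$ of convex combinations, which converges almost everywhere. The pair $(a'_k,b'_k)$ covers $S_k$, with cost less than $q$. Hence $(\limsup_ka'_k,\limsup_kb'_k)$ covers $\bigcup_nS_n$, and its cost is at most $q$ by bounded convergence. This proves (\ref{up}).

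\pt By (\ref{up}), there is $\beta\in\omega^\omega$ with $\kappa_\varphi(S[\beta|k])>r$ for all $k$. Take $k$ so large that $\varphi$ is constant, with value $\varphi_{st}$, on each $N_s\times N_t$ with $s,t\in2^k$. Consider the problem of maximizing $\sum\varphi_{st}p_{st}$, over the pairs $(s,t)$ with $N_s\times N_t\subseteq K[\beta|k]$, subject to
$$p_{st}\ge0,\qquad\sum_tp_{st}\le\mu(N_s),\qquad\sum_sp_{st}\le\nu(N_t).$$
A solution of the dual linear program, truncated at $M$ and rounded up to rationals, is a cover of $S[\beta|k]$. So the maximum is at least $\kappa_\varphi(S[\beta|k])>r$. Spread the mass $p_{st}$ on $N_s\times N_t$ proportionally to $\mu\otimes\nu$. This gives a plan $\pi_k$ carried by $K[\beta|k]$, with $\int\varphi\,d\pi_k>r$. By (\ref{cpt}), any cluster point of $(\pi_k)$ is as required.
\end{pf}

The next definition and lemma come from Louveau's work [Lo1], [Lo2].

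\begin{stmt}{Definition} If $S\subseteq Z$ is $\Ana$, its \emph{hull} $H_\xi(S)$ is the intersection of the $\Bor$ and $\pot(\bP\xi)$ sets containing $S$. A set is $\xi$-\emph{basic} if it is $Z$, or is $H_\zeta(S')$ for some $\zeta<\xi$ and some $\Ana$ set $S'$.
\end{stmt}

The hull increases with $S$, and $S\subseteq H_\xi(S)\subseteq H_1(S)$.

\begin{lem}\label{hull}
(a) $H_\xi(S)$ is $\pot(\bP\xi)$. It is $\Ana$, uniformly in $\xi$ and in an index for $S$.

\smallskip\noindent(b) If $T$ is $\xi$-basic, then $H_\xi(S)\cap T\subseteq H_\xi(S\cap T)$.
\end{lem}

\begin{pf} (a) The intersection is countable. By (E3), the set $J_\xi(S)$ of the codes of the sets being intersected is $\Ca$, uniformly. So the complement of $H_\xi(S)$ is $\Ca$, uniformly.

\medskip\noindent(b) We may assume that $T=H_\zeta(S')$ with $\zeta<\xi$. Let $H\supseteq S\cap T$ be $\Bor$ and $\pot(\bP\xi)$. Each point of the $\Ana$ set $S\setminus H$ lies outside some set coded in $J_\zeta(S')$. By (E1) and the separation theorem, the codes can be taken in a $\Bor$ subset of $J_\zeta(S')$. Intersecting the corresponding sets, we get a $\Bor$ and $\pot(\bP\zeta)$ set $H'\supseteq T$ disjoint from $S\setminus H$. Now $H\cup(Z\setminus H')$ is $\Bor$ and $\pot(\bP\xi)$, and contains $S$. So it contains $H_\xi(S)$, and $H_\xi(S)\cap T\subseteq H$.
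\end{pf}

The point of Theorem \ref{kel} is that a hull carries no more mass than the set itself.

\begin{lem}\label{approx}
If $S$ is $\Ana$, then every plan carried by $H_1(S)$ is a limit of plans carried by $S$.
\end{lem}

\begin{pf} Suppose that $\pi$ is a counterexample. The plans carried by $S$ form a convex set. By the Hahn-Banach theorem and uniform approximation, there are a locally constant $\psi:Z\to\mathbb Q$ and a real $r$ such that $\int\psi\,d\pi'<r<\int\psi\,d\pi$ for every plan $\pi'$ carried by $S$. Put $\varphi:=\max(\psi,0)$. Since $\pi'$ may be restricted to $\{\psi>0\}$, the same inequalities hold for $\varphi$.

By Theorem \ref{kel}, $\kappa_\varphi(S)\le r$. So $S$ has a cover $(a,b)$ of cost less than $\int\varphi\,d\pi$. The set $\{(x,y)\mid a(x)+b(y)\ge\varphi(x,y)\}$ is $\Bor$, and it is $\pot(\bP1)$ since $a$ and $b$ can be made continuous. Thus it contains $H_1(S)$ and carries $\pi$. Hence $\int\varphi\,d\pi\le\int a\,d\mu+\int b\,d\nu$, a contradiction.
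\end{pf}

It remains to isolate the part of $Z$ on which separation fails.

\begin{stmt}{Definition} For a $\Ana$ set $W\subseteq Z$, the \emph{kernel} $R_v(W)$ is defined by induction on $v$. We put $R_0(W):=A\cap W$ and $R_1(W):=B\cap W$. If $v=(\xi;v_0,v_1,\dots)$, then
$$R_v(W):=R_{v_0}(W^v),\quad\mbox{where}\quad W^v:=W\cap\bigcap_{i\ge1}H_\xi(R_{v_i}(W)).$$
\end{stmt}

By Lemma \ref{hull}.(a) and effective transfinite recursion on $u$, these sets are $\Ana$, uniformly in $v$ and in an index for $W$. So the definition makes sense. The kernel is contained in $W$ and increases with $W$.

\begin{lem}\label{ker}
(a) Some $\pot(\Gamma_v)$ set separates $A$ from $B$ on $W\setminus R_v(W)$.

\smallskip\noindent(b) If $T$ is $\zeta$-basic and $v$ has level at least $\zeta$, then $R_v(W)\cap T\subseteq R_v(W\cap T)$.
\end{lem}

\begin{pf} Both statements are clear if $v\in\{0,1\}$. We argue by induction, with $v=(\xi;v_0,v_1,\dots)$.

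\medskip\noindent(a) Take $D_0$ for $(v_0,W^v)$, and $D_i$ for $(v_i,W)$ when $i\ge1$. Refine the topologies so that each $D_i$ is in $\Gamma_{v_i}$ and the sets $Z\setminus H_\xi(R_{v_i}(W))$, $i\geq1$, are $\bS\xi$. Reduce the latter to disjoint $\bS\xi$ sets $G_i$ with the same union, and define $D$ by (\ref{form}). Let $z\in W\setminus R_v(W)$. If $z\in G_i$, then $z\in W\setminus R_{v_i}(W)$, where $D_i$ separates. If $z$ is in no $G_i$, then $z\in W^v\setminus R_{v_0}(W^v)$, where $D_0$ separates.

\medskip\noindent(b) The set $T$ is also $\xi$-basic. By Lemma \ref{hull}.(b) and the induction hypothesis,
$$H_\xi(R_{v_i}(W))\cap T\subseteq H_\xi(R_{v_i}(W)\cap T)\subseteq H_\xi(R_{v_i}(W\cap T)).$$
Hence $W^v\cap T\subseteq(W\cap T)^v$, and $R_v(W)\cap T\subseteq R_{v_0}(W^v\cap T)\subseteq R_v(W\cap T)$.
\end{pf}

\section{Existence of tests and synthesis.}

We want to show that if the kernel carries a plan of mass greater than $c$, then no set in $\Gamma$ separates the plans of mass greater than $c$ carried by $A$ from those carried by $B$. The one-dimensional theory will then give a test. We first pass to a zero-dimensional space of plans.

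\bigskip\noindent{\bf Notation.} Fix $c>0$. Let $Q$ be the set of plans $\pi$ such that $|\pi|>c$ and no clopen subset of $Z$ has positive rational $\pi$-measure. It is a zero-dimensional $G_\delta$ subset of $\Pl$. Fix a complete metric on $Q$, and a countable base $\cal O$ of clopen subsets of $Q$ which contains $Q$ and is closed under finite intersections.

\begin{stmt}{Definition} A \emph{condition} is a pair $(S,O)$, where $S\subseteq Z$ is $\Ana$, $O\in\cal O$, and $O$ contains a plan carried by $S$. We write $(S',O')\le(S,O)$ if $S'\subseteq S$ and $O'\subseteq O$.
\end{stmt}

There are countably many conditions. If $\pi$ is a plan with $|\pi|>c$, then $t\pi\in Q$ for all $t<1$ close to $1$, with countably many exceptions. So $(S,O)$ is a condition as soon as some member of $O$ is a limit in $\Pl$ of plans carried by $S$. With Lemmas \ref{hull}.(b) and \ref{approx}, this gives:

\bigskip\noindent$(*)$ {\it If $(S',O)$ is a condition, $S$ is $\Ana$, $T$ is $\xi$-basic and $S'\subseteq H_\xi(S)\cap T$, then $(S\cap T,O)$ is a condition.}

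\bigskip

For a condition $p$, let $\Omega_p$ be the Polish space of the sequences $g=((S_n,O_n))_n$ of conditions which start with $p$ and are decreasing for $\le$. On a dense $G_\delta$ subset of $\Omega_p$, the diameter of $O_n$ tends to $0$. There, $\bigcap_nO_n$ has a single element $\pi_g$, which depends continuously on $g$.

We say that $p$ \emph{forces} $D\subseteq Q$ if $\pi_g\in D$ for comeager many $g\in\Omega_p$. The sequences with a given finite beginning ending in $q$ form a copy of $\Omega_q$, with the same plans $\pi_g$. So the Baire category theorem and the Baire property give the usual rules:

\smallskip\noindent(F1) $(S,O)$ forces $O$, and does not force $\emptyset$. The sets forced by $p$ are closed under countable intersections, and are forced by every $q\le p$.

\smallskip\noindent(F2) If the $D_n$ are Borel and $p$ does not force $Q\setminus\bigcup_nD_n$, then some $q\le p$ forces some $D_n$.

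\begin{lem}\label{gen}
A condition $(S,O)$ forces the set of plans carried by a compact subset of $S$.
\end{lem}

\begin{pf} Let $(S',O')$ be a condition with $S'\subseteq S[t]$, and let $\pi\in O'$ be carried by $S'$. The restrictions of $\pi$ to the $S[t^\frown j]$ converge to $\pi$. After scaling one of them, we see that $(S'\cap S[t^\frown j],O')$ is a condition for some $j$.

So comeager many $g$ have the following property: for all $n$ and $t$ with $S_n\subseteq S[t]$, there are $m$ and $j$ with $S_m\subseteq S[t^\frown j]$. For such a $g$, there is $\beta\in\omega^\omega$ such that each $S[\beta|k]$ contains $S_m$ for all large $m$. Choose $\pi_m\in O_m$ carried by $S_m$. Then $\pi_m\to\pi_g$, so $\pi_g$ is carried by each clopen set $K[\beta|k]$. We conclude by (\ref{cpt}).
\end{pf}

The next lemma says that a $\bP\xi$ set of plans cannot tell $S$ from its hull.

\begin{lem}\label{retag}
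(a) Let $D\in\bS\xi(Q)$, and suppose that $p$ does not force $Q\setminus D$. Then there are $(S',O')\le p$ and a $\xi$-basic set $T\supseteq S'$ such that $(T,O')$ forces $D$.

\smallskip\noindent(b) If $(S,O)$ forces $D\in\bP\xi(Q)$, then so does $(H_\xi(S),O)$.
\end{lem}

\begin{pf} We prove (a) and (b) together, by induction on $\xi$.

\medskip\noindent(a) {\bf Case 1.} $\xi=1$. By (F2), some $(S',O_1)\le p$ forces some $O_2\in\cal O$ contained in $D$. Put $O':=O_1\cap O_2$. By Lemma \ref{gen}, $(S',O')$ is a condition. We take $T:=Z$.

\smallskip\noindent{\bf Case 2.} $\xi>1$. By (F2), some $(S',O')\le p$ forces a $\bP\zeta$ subset of $D$, with $\zeta<\xi$. We take $T:=H_\zeta(S')$, and apply (b) for $\zeta$.

\medskip\noindent(b) Otherwise, (a) gives $(S',O')\le(H_\xi(S),O)$ and a $\xi$-basic $T\supseteq S'$ such that $(T,O')$ forces $Q\setminus D$. By $(*)$, $(S\cap T,O')$ is a condition. It is below both $(S,O)$ and $(T,O')$, which contradicts (F1).
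\end{pf}

We say that a condition $(S,O)$ \emph{refutes} $D\subseteq Q$ if either $S\subseteq A$ and it forces $Q\setminus D$, or $S\subseteq B$ and it forces $D$.

\begin{lem}\label{refute}
If $(R_v(W),O)$ is a condition and $D\in\Gamma_v(Q)$, then some condition below $(W,O)$ refutes $D$.
\end{lem}

\begin{pf} If $v\in\{0,1\}$, then $(R_v(W),O)$ itself refutes $D$. We argue by induction, with $v=(\xi;v_0,v_1,\dots)$ and $D$ as in (\ref{form}). Since $R_v(W)=R_{v_0}(W^v)\subseteq W^v$, the pair $(W^v,O)$ is a condition.

\medskip\noindent{\bf Case 1.} $(W^v,O)$ forces $Q\setminus G_i$ for all $i\ge1$.

\smallskip By the induction hypothesis, some condition below $(W^v,O)$ refutes $D_0$. It forces $Q\setminus\bigcup_iG_i$, where $D$ and $D_0$ agree. So it refutes $D$.

\medskip\noindent{\bf Case 2.} For some $i\geq1$, $(W^v,O)$ does not force $Q\setminus G_i$.

\smallskip Lemma \ref{retag}.(a) gives $(S',O')\le(W^v,O)$ and a $\xi$-basic $T\supseteq S'$ such that $(T,O')$ forces $G_i$. We have $S'\subseteq H_\xi(R_{v_i}(W))\cap T$. By $(*)$, $(R_{v_i}(W)\cap T,O')$ is a condition. As $v_i$ has level at least $\xi$, Lemma \ref{ker}.(b) shows that $(R_{v_i}(W\cap T),O')$ is a condition too. By the induction hypothesis, some condition below $(W\cap T,O')$ refutes $D_i$. It forces $G_i$, where $D$ and $D_i$ agree. So it refutes $D$.
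\end{pf}

\begin{thm}\label{main}
The following numbers are equal (with $\sup\emptyset=0$):

\smallskip\noindent(a) the distance $\delta_\Gamma(A,B)$;

\smallskip\noindent(b) the supremum of the masses of the tests;

\smallskip\noindent(c) the supremum of the masses of the compact tests.
\end{thm}

\begin{pf} Put $R:=R_u(Z)$, and let $\thk(R)$ be the infimum of $\mu(U)+\nu(V)$ over the Borel sets $U,V$ with $R\subseteq(U\times Y)\cup(X\times V)$. By Lemmas \ref{easy}.(b) and \ref{ker}.(a), we have (c) $\le$ (b) $\le$ (a) $\le\thk(R)$. So it is enough to find a compact test of mass $c$ whenever $0<c<\thk(R)$. We use the space $Q$ attached to $c$.

\pt We check that $(R,Q)$ is a condition. Let $(a,b)$ be a cover of $R$ for $\varphi=1$. For $0<t<1$, the sets $U:=\{a\ge t\}$ and $V:=\{b\ge1-t\}$ are as in the definition of $\thk(R)$. The average over $t$ of $\mu(U)+\nu(V)$ is the cost of $(a,b)$. Thus $\kappa_1(R)\ge\thk(R)>c$. By Theorem \ref{kel}, $R$ carries a plan of mass greater than $c$, and we can scale it into $Q$.

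\pt For each condition $p=(S,O)$ with $S\subseteq A$, Lemma \ref{gen} gives a dense $G_\delta$ set of $g\in\Omega_p$ for which $\pi_g$ is defined and has its support in $A$. All these plans $\pi_g$ form an analytic subset of the coanalytic set $\{\pi\in Q\mid\mathrm{supp}(\pi)\subseteq A\}$. Let $\bf A$ be a Borel set between the two. Every condition $(S,O)$ with $S\subseteq A$ forces $\bf A$. Define $\bf B$ from $B$ in the same way.

No condition refutes a set which contains $\bf A$ and misses $\bf B$. By Lemma \ref{refute}, applied to $u$, $Z$ and $Q$, there is therefore no such set in $\Gamma(Q)$.

\pt View $Q$ as a closed subset of $\omega^\omega$, and consider Wadge's game. Player I plays $d\in2^\omega$, Player II plays $\pi\in\omega^\omega$, and II wins if
$$(d\in C\mbox{ and }\pi\in{\bf A})\quad\mbox{or}\quad(d\notin C\mbox{ and }\pi\in{\bf B}).$$
This game is Borel, hence determined. A winning strategy for I would give a continuous $h:Q\to2^\omega$ such that $h^{-1}(2^\omega\setminus C)$ contains $\bf A$ and misses $\bf B$. This is impossible, since that set is in $\Gamma$. So II has a winning strategy, which gives a continuous map $d\mapsto\pi_d$. Then $d\mapsto c\,\pi_d/|\pi_d|$ is a compact test of mass $c$.
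\end{pf}

\noindent{\bf Remark.} The supremum need not be attained, and plans cannot be replaced by couplings. Take $X=Y=[0,1]$ with Lebesgue measure, $A:=\{x<y\}$, $B:=\{x\ge y\}$, $\Gamma:=\bP1$ and $C:=2^\omega\setminus\{0^\omega\}$. Let $h:2^\omega\to[0,\varepsilon]$ be continuous and vanish only at $0^\omega$. The images of Lebesgue measure on $[0,1-\varepsilon]$ under $x\mapsto(x,x+h(d))$ form a test of mass $1-\varepsilon$. But no coupling is carried by $A$, since $y-x$ has integral $0$ for every coupling.

\bigskip

We now return to arbitrary Polish spaces $X,Y$ and arbitrary countable ordinals $\xi\geq1$. The last condition below is a two-dimensional Lusin property.

\begin{cor}\label{dich}
The following are equivalent:

\smallskip\noindent(a) A $\pot(\Gamma)$ set separates $A$ from $B$ on a product of conull Borel sets.

\smallskip\noindent(b) There is no test.

\smallskip\noindent If $X,Y$ are zero-dimensional, they are also equivalent to:

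\smallskip\noindent(c) For each $\varepsilon>0$, there are compact sets $K\subseteq X$ and $L\subseteq Y$ of measure greater than $1-\varepsilon$ such that a set in $\Gamma(K\times L)$ separates $A$ from $B$ on $K\times L$.
\end{cor}

\begin{pf} By Theorem \ref{main}, (b) means that $\delta_\Gamma(A,B)=0$, and this follows from (a). Conversely, if (b) holds, the previous proof gives $\thk(R)=0$. Choose $U_n,V_n$ as in the definition of $\thk(R)$, with $\mu(U_n)+\nu(V_n)<2^{-n}$. The sets $X\setminus\limsup_nU_n$ and $Y\setminus\limsup_nV_n$ are conull, and their product misses $R$. So Lemma \ref{ker}.(a) gives (a).

By Lusin's theorem, a finer Polish topology agrees with the given one on compact sets of measure close to $1$. So (a) implies (c). If $K,L$ are as in (c), we make them clopen, and extend the separating set by means of a retraction onto $K\times L$. This shows that $\delta_\Gamma(A,B)\le2\varepsilon$. So (c) implies (b).
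\end{pf}

\begin{cor}\label{func}
Let $f:X\times Y\to\mathbb R$ be bounded and Borel, and $1\le\xi<\omega_1$. The following are equivalent:

\smallskip\noindent(a) For each real $r$, the set $\{\pi\mid\int f\,d\pi>r\}$ is $\bS\xi$ in the space of couplings.

\smallskip\noindent(b) There are conull Borel sets $X',Y'$ and finer zero-dimensional Polish topologies on $X,Y$ such that, for each real $r$, the set $\{f>r\}\cap(X'\times Y')$ is $\bS\xi$ in $X'\times Y'$.
\end{cor}

\begin{pf} We may assume that $0\le f\le1$. Then
$$\int f\,d\pi=\sup_n\,2^{-n}\sum_{1\le k\le2^n}\pi(\{f>k2^{-n}\}).$$
As every plan is carried by $X'\times Y'$, Lemma \ref{easy}.(a) shows that (b) implies (a).

\pt Assume (a), and let $r<s$ be rationals. Suppose that $(\pi_d)$ is a test for $A:=\{f\ge s\}$, $B:=\{f\le r\}$ and $\Gamma:=\bS\xi$. By scaling, we may assume that its mass $c$ is less than $1$. Let $\mu_d,\nu_d$ be the marginals of $\pi_d$, and
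$$\rho_d:=\frac{(\mu-\mu_d)\otimes(\nu-\nu_d)}{1-c}.$$
Then $\pi_d+\rho_d$ is a coupling, and depends continuously on $d$. We have $\rho_d\le(\mu\otimes\nu)/(1-c)$, and $f$ is a limit in $L^1(\mu\otimes\nu)$ of linear combinations of indicators of rectangles. So $h(d):=\int f\,d\rho_d$ is a uniform limit of continuous functions. Now
$$C=\Big\{d\ \Big|\ \int f\,d\pi_d>cr\Big\}=\bigcup_{q\in\mathbb Q}\Big\{d\ \Big|\ \int f\,d(\pi_d+\rho_d)>q>h(d)+cr\Big\}$$
is $\bS\xi$ by (a), a contradiction.

\pt By Corollary \ref{dich}, a $\pot(\bS\xi)$ set $D_{r,s}$ separates $\{f\ge s\}$ from $\{f\le r\}$ on a product of conull sets. We may use the same product $X'\times Y'$ and the same topologies for all pairs $r<s$. On $X'\times Y'$, we then have $\{f>t\}=\bigcup_{t\le r<s}D_{r,s}$ for every real $t$.
\end{pf}

\section{A limitation of the main result.}

Let $E$ be a Borel equivalence relation which is not $\pot(\bP2)$. By [HKL], $E$ is not smooth and has an ergodic probability measure $\mu$ for which every class is null. So $E$ is not smooth on any conull Borel set, and by [HKL] again it is not $\pot(\bP2)$ there. Thus $E$ and its complement have a test for $\Gamma=\bP2$ and $\nu=\mu$. We show that this fails for every $\Gamma\supseteq\bS2$.

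We use the following result of [Le2]. There is a closed set $F\subseteq2^\omega\times2^\omega$ such that:

\smallskip\noindent(i) for each $k\ge1$, the bipartite graph $\{(\alpha|k,\beta|k)\mid(\alpha,\beta)\in F\}$, on two disjoint copies of $2^k$, is acyclic;

\smallskip\noindent(ii) for each $1\le\xi<\omega_1$, there is a Borel set $S\subseteq F$ which no $\pot(\bP\xi)$ set separates from $F\setminus S$.

\begin{thm}\label{limit}
Let $1\le\xi<\omega_1$. There is a Borel equivalence relation $E$ on $2^\omega$ such that:

\smallskip\noindent(a) $E$ is not $\pot(\bP\xi)$.

\smallskip\noindent(b) For each Borel probability measure $\mu$ on $2^\omega$, there is a conull Borel set $X'$ such that $E\cap(X'\times X')$ is $\pot(\bS2)$.
\end{thm}

\begin{pf} Put $X:=2^\omega$. Let $\cal G$ be the graph on $X$ with edges $\{0^\frown\alpha,1^\frown\beta\}$ for $(\alpha,\beta)\in F$. For $k\geq1$, its image ${\cal G}_k$ under restriction to $k+1$ digits is a forest. So $\cal G$ is acyclic. Let $\cal H$ be the subgraph given by the set $S$ of (ii), and $E$ the relation of being connected in $\cal H$. Two points are joined by at most one simple path, so $E$ is Borel by the Lusin-Souslin theorem. For $(\alpha,\beta)\in F$, acyclicity gives
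\begin{equation}\label{trace}
(0^\frown\alpha,1^\frown\beta)\in E\ \Leftrightarrow\ (\alpha,\beta)\in S.
\end{equation}
This proves (a).

\pt Choose a root in each component of ${\cal G}_k$, and regard a root as its own parent. Let $p_k(x)$ be the parent of $x|(k+1)$, followed by zeros. Put
$$P_k(x):=(x,p_k(x),p_k^2(x),\dots)\in X^\omega.$$
Fix $\mu$, and a dense sequence $(h_j)$ in the unit ball of the space of continuous real functions on $X^\omega$. Apply Lemma \ref{mazur} to the vectors $(2^{-j}h_j\circ P_k)_j$, in the Hilbert sum of countably many copies of $L^2(\mu)$. We get convex coefficients $(\lambda_{n,k})_{k\ge n}$ and a conull Borel set $X'$ such that, for $x\in X'$, the measures $\sum_k\lambda_{n,k}\delta_{P_k(x)}$ converge weakly to a probability measure $m_x$. The map $x\mapsto m_x$ is Borel.

Call $(z_0,\dots,z_j)$ a \emph{branch} at $x\in X'$ if the set of sequences beginning with it has positive $m_x$-measure. This is a Borel relation. There are countably many branches at $x$, they all start with $x$, and $(x)$ is one of them. Let $L(x)$ be the set of the last points of those branches at $x$ which are paths in $\cal H$. By the Lusin-Novikov theorem, there are Borel maps $g_i:X'\to X$ with $L(x)=\{g_i(x)\mid i\in\omega\}$.

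\pt We claim that, for $x,y\in X'$, we have $(x,y)\in E$ if and only if $L(x)$ meets $L(y)$. One direction is clear. For the other, let $x=z_0,\dots,z_l=y$ be a simple path in $\cal H$. For large $k$, its image is a simple path in ${\cal G}_k$. In a rooted forest, such a path goes towards the root up to some index $j(k)$, and away from it afterwards. So, on the first $k+1$ digits, $p_k^i(x)$ agrees with $z_i$ for $i\le j(k)$, and $p_k^i(y)$ agrees with $z_{l-i}$ for $i\le l-j(k)$.

There is $j\le l$ such that $\sum_{k\,:\,j(k)=j}\lambda_{n,k}\ge1/(l+1)$ for infinitely many $n$. For each clopen neighbourhood $N$ of $(z_0,\dots,z_j)$, we then have $m_x(N\times X^\omega)\ge1/(l+1)$. Hence $(z_0,\dots,z_j)$ is a branch at $x$. Likewise $(z_l,\dots,z_j)$ is a branch at $y$. So $z_j\in L(x)\cap L(y)$, which proves the claim.

\pt Thus $E\cap(X'\times X')=\bigcup_{i,i'}\{(x,y)\in X'\times X'\mid g_i(x)=g_{i'}(y)\}$. This set is $\bS2$ once $X'$ is made clopen and the $g_i$ are made continuous.
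\end{pf}

Applying (b) to $(\mu+\nu)/2$, we see that $E$ and its complement have no test for any $\Gamma\supseteq\bS2$ and any pair $\mu,\nu$. By (\ref{trace}), the sets $S$ of [Le2] are themselves $\pot(\bS2)$ on a product of conull sets, for every pair of measures.

\section{References.}

{\parindent0pt\parskip3pt

[A]\ \ W. Arveson, {\it Operator algebras and invariant subspaces}, Ann. of Math. 100 (1974), 433-532

[B-P]\ \ M. Beiglb\"ock and A. Pratelli, {\it Duality for rectified cost functions}, Calc. Var. Partial Differential Equations 45 (2012), 27-41

[E-K-S]\ \ J. A. Erdos, A. Katavolos and V. S. Shulman, {\it Rank one subspaces of bimodules over maximal abelian selfadjoint algebras}, J. Funct. Anal. 157 (1998), 554-587

[HKL]\ \ L. A. Harrington, A. S. Kechris and A. Louveau, {\it A Glimm-Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. 3 (1990), 903-928

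[H-S]\ \ R. Haydon and V. Shulman, {\it On a measure-theoretic problem of Arveson}, Proc. Amer. Math. Soc. 124 (1996), 497-503

[Ke1]\ \ A. S. Kechris, {\it Measure and category in effective descriptive set theory}, Ann. Math. Logic 5 (1973), 337-384

[Ke2]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

[Kel]\ \ H. G. Kellerer, {\it Duality theorems for marginal problems}, Z. Wahrsch. Verw. Gebiete 67 (1984), 399-432

[Le1]\ \ D. Lecomte, {\it Complexit\'e des bor\'eliens \`a coupes d\'enombrables}, Fund. Math. 165 (2000), 139-174

[Le2]\ \ D. Lecomte, {\it How can we recognize potentially $\bP\xi$ subsets of the plane?}, J. Math. Log. 9 (2009), 39-62

[Le3]\ \ D. Lecomte, {\it Potential Wadge classes}, Mem. Amer. Math. Soc. 221 (2013), no. 1038

[Lo1]\ \ A. Louveau, {\it Ensembles analytiques et bor\'eliens dans les espaces produits}, Ast\'erisque 78 (1980)

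[Lo2]\ \ A. Louveau, {\it A separation theorem for $\Ana$ sets}, Trans. Amer. Math. Soc. 260 (1980), 363-378

[Lo-SR1]\ \ A. Louveau and J. Saint Raymond, {\it Borel classes and closed games: Wadge-type and Hurewicz-type results}, Trans. Amer. Math. Soc. 304 (1987), 431-467

[Lo-SR2]\ \ A. Louveau and J. Saint Raymond, {\it The strength of Borel Wadge determinacy}, Cabal Seminar 81-85, Lecture Notes in Math. 1333 (1988), 1-30

[M\'a]\ \ T. M\'atrai, {\it Hurewicz tests: separating and reducing analytic sets on the conscious way}, Ph.D. thesis, Central European University, 2005

[Mo]\ \ Y. N. Moschovakis, {\it Descriptive Set Theory}, North-Holland, 1980

[St]\ \ J. R. Steel, {\it Forcing with tagged trees}, Ann. Math. Logic 15 (1978), 55-74

[V-Z-P]\ \ A. M. Vershik, P. B. Zatitskiy and F. V. Petrov, {\it Virtual continuity of measurable functions and its applications}, Russian Math. Surveys 69 (2014), 1031-1063

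}

\end{document}
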